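\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Rational squares at a given distance from a high power]%
      {Sharp bounds for rational squares \\ at a given distance from a high power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine how many rational points the curve $y^2 = x^n + A$ can have
  when $n$ is large and no prime divides the integer~$A$ more than $n/2$
  times. The maximum is $9$ for odd~$n$ and $14$ for even~$n$, whatever the
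  Mordell-Weil rank. For odd~$n$ it is reached exactly when
  $A = \alpha^{2n} + \beta^{2n}/4$ with $\alpha, \beta \in \Q^\times$.
  Taking all large exponents together, a tenth power free integer is a
  rational square minus a nonzero perfect power in at most six ways,
  and this is sharp as well. The proofs use Vojta's truncated height
  inequality, in the form of a recent preprint of OpenAI.
\end{abstract}

\maketitle

\renewcommand{\arraystretch}{1.3}

%==========================================================================

\section{Introduction}

For integers $n \ge 5$ and $A \neq 0$, let $C_{n,A}$ be the smooth projective
curve with affine equation
\[ C_{n,A} : y^2 = x^n + A \,. \]
It has one rational point at infinity if $n$ is odd and two if $n$ is even.
We ask how large $\#C_{n,A}(\Q)$ can be.

Stoll~\cite{Stoll5} answered this for $n = 5$ when the Jacobian has
Mordell-Weil rank one: the maximum is~$7$, and $18^2$ is the only tenth power
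free~$A$ that reaches it. He used his version of Chabauty's method for
twists~\cite{StollTw}, which needs the rank to be smaller than the genus.
In higher rank there are bounds exponential in the rank~\cite{DGH}.
Caporaso, Harris and Mazur~\cite{CHM} deduced from the Bombieri-Lang
conjecture a bound depending only on the genus. In December~2026, proofs of
Vojta's conjecture, and with it of the Bombieri-Lang conjecture, were announced
by Alp\"oge with an anonymous collaborator~\cite{Alp} and by
OpenAI~\cite{OAI}. They imply that $\#C_{n,A}(\Q)$ is bounded for each~$n$.
They do not give the maximum, since this depends on the
exceptional subvarieties that Vojta's inequality leaves unspecified.

In this note we find those subvarieties when $n$ is large. The outcome
is a sharp bound with no hypothesis on the rank. All three theorems in this
section rely on Theorem~A of the preprint~\cite{OAI}; the case we need is
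stated as Theorem~\ref{Vojta} below.

\begin{Theorem} \label{Thm1}
  There is an absolute constant~$n_0$ with the following property.
  Let $n \ge n_0$, and let $A \neq 0$ be an integer with $v_p(A) \le n/2$
  for all primes~$p$.
  \begin{itemize}\addtolength{\itemsep}{1mm}
    \item[(1)] Let $n$ be odd. If $A = \alpha^{2n} + \beta^{2n}/4$ for some
               $\alpha, \beta \in \Q^\times$, then $\#C_{n,A}(\Q) = 9$.
               Otherwise $\#C_{n,A}(\Q) \le 7$.
    \item[(2)] Let $n$ be even. Then $\#C_{n,A}(\Q) \le 14$.
  \end{itemize}
  For each $n \ge n_0$, the value $9$, respectively~$14$, occurs for infinitely
  many such~$A$.
\end{Theorem}

The nine points in~(1) are the point at infinity and the points with
\[ x = -\alpha^2, \quad \alpha\beta, \quad -\alpha\beta, \quad \alpha^4/\beta^2 \,. \]
We can also let the exponent vary from one point to the next.

\begin{Theorem} \label{Thm2}
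  Let $A \neq 0$ be a tenth power free integer. There are at most six rational
  squares of the form $x^n + A$ with $x \in \Q^\times$ and $n \ge n_0$.
  For infinitely many squarefree~$A$ there are exactly six.
\end{Theorem}

The following table lists the maxima, along with families that attain them
for suitable integers $t$, $j$ and~$L$.
\[ \begin{array}{|l|c|c|l|} \hline
     \text{exponent} & \text{values of $x^n \neq 0$} & \#C_{n,A}(\Q) & A \\\hline
     \text{one odd $n$}  & 4 &  9 & 1 + 2^{2n-2}\,t^{2n} \\
     \text{one even $n$} & 3 & 14 & \tfrac14 (t^n - 2^n - 1)^2 - 2^n \\
     \text{all $n \ge n_0$} & 6 & & 1 + 4^j\,t^{2L} \\\hline
   \end{array}
\]

Both theorems come from a structure theorem over an arbitrary number
field~$K$. Let $S$ be a finite set of places of~$K$ containing the infinite
ones. We identify each $v \notin S$ with its normalized valuation.
Given $0 \neq A \in \CO_S$ and $N \ge 1$, we call $u \in K^\times$ an
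\emph{$N$-solution for~$A$} if $A + u$ is a square in~$K$ (possibly zero) and
\begin{equation} \label{adm}
  v(u) = 0 \quad\text{or}\quad |v(u) - v(A)| \ge N
  \qquad\text{for each $v \notin S$.}
\end{equation}
For $a, b \neq 0$ put
\[ \Sigma(a,b) = \Bigl\{-a^2,\; -b^2,\; 2ab,\; -2ab,\;
                        \frac{a^4}{4b^2},\; \frac{b^4}{4a^2}\Bigr\} \,. \]
Adding $a^2 + b^2$ to these six numbers gives the squares of
$b$, $a$, $a + b$, $a - b$, $b + a^2/(2b)$ and $a + b^2/(2a)$.

\begin{Theorem} \label{Thm3}
  There are an integer~$N$ and a finite set $\CE \subset K^\times$, depending
  only on $K$ and~$S$, such that the following holds. Let
  $0 \neq A \in \CO_S$, and let $U$ be a set of $N$-solutions for~$A$ that is not
  contained in~$A\CE$. If $\#U \ge 4$, then either
  \begin{itemize}\addtolength{\itemsep}{1mm}
    \item[(a)] $U = \{u_1, u_2, u_3, u_4\}$ with
               $u_3 u_4 (u_1 - u_2)^2 = u_1^2 u_2^2$, or
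    \item[(b)] $A = a^2 + b^2$ and $U \subset \Sigma(a,b)$ for some
               $a, b \in \bar{K}^\times$.
  \end{itemize}
  In particular, $\#U \le 6$. If $A$ is a square in~$K$, then $\#U \le 1$.
\end{Theorem}

An $S$-unit satisfies~\eqref{adm} for every~$N$. So for all $A$ outside finitely many
cosets of~$\CO_S^\times$, the generalized Ramanujan-Nagell equation
$y^2 - A = u$ is solvable for at most six $S$-units~$u$, however large $S$ is.
The values $A = 1 + 4^j$ show that six is best possible when $2$ is an $S$-unit.
This is an analogue of the theorem of Evertse, Gy\H{o}ry, Stewart and
Tijdeman~\cite{EGST} that almost all $S$-unit equations in two unknowns have
at most two solutions. The bound for $y^2 - A = u$ that comes from~\cite{Ev} is
exponential in~$\#S$. For $y^2 - A = 2^m$ in positive integers and $A > 0$,
Beukers~\cite{Beu} proved the sharp bound four. His extremal family is of
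type~(a), and our example for even~$n$ is modelled on his family with three
solutions.

Our argument does not produce a value of~$n_0$, and it does not reach $n = 5$.
Theorem~\ref{Thm1} is false without some condition on~$A$, as we show at the
end of the note.

%==========================================================================

\section{The method}

We assume that Theorem~\ref{Thm3} fails and study the Zariski closure of a
sequence of counterexamples. In this section we show that it has dimension at
most two. In the next one we turn the solutions into short vectors of a lattice
of rank at most two and count them.

Several ingredients are familiar. High powers are treated as if they were
units, as in~\cite{BM}. Vojta's inequality is used to control a large common
factor, as in~\cite{Sil}. Limits of normalized heights are the basic objects
of~\cite{GVF}. Congruences between the numbers $y + \sqrt{A}$ belonging to
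different solutions are a classical tool for Ramanujan-Nagell
equations~\cite{Beu}.

Heights are absolute and logarithmic; see~\cite{BG} for their basic properties.
Let $X$ be a smooth projective variety over~$K$ with canonical divisor~$\CK$, and
let $D$ be a reduced divisor on~$X$. Choose a projective model over $\CO_{S'}$ for some finite set
$S' \supset S$. For $P \in X(K)$ outside~$D$ put
\[ N^{(1)}(D, P) = \frac{1}{[K:\Q]} \sum_v \log q_v \,, \]
where $v$ runs over the places outside~$S'$ at which $P$ reduces into~$D$, and
$q_v$ is the size of the residue field. Other choices of $S'$ and of the model change this
by a bounded amount. The following is the case of rational points in
Vojta's conjecture with truncated counting functions~\cite{Voj}.

\begin{Theorem}[{\cite[Theorem~A]{OAI}}] \label{Vojta}
  Suppose that $D$ has simple normal crossings. Let $H$ be an ample divisor
  on~$X$ and let $\varepsilon > 0$. Then
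  \[ h_{\CK + D}(P) \le N^{(1)}(D, P) + \varepsilon\,h_H(P) + O(1) \]
  for all $P \in X(K)$ outside a proper Zariski closed subset of~$X$.
\end{Theorem}

Suppose that Theorem~\ref{Thm3} is false. Then for every $\nu \ge 1$ there is
a counterexample $(A_\nu, U_\nu)$ with $N = \nu$ and
$\CE = \{e \in K^\times : h(e) \le \nu\}$. We may shrink~$U_\nu$, keeping an
element outside~$A_\nu \CE$, and restrict to a subsequence. So we can assume
that $U_\nu = \{u_{\nu 1}, \dots, u_{\nu k}\}$ has a fixed size~$k$ and that
one of the following holds for all~$\nu$.
\begin{itemize}\addtolength{\itemsep}{1mm}
  \item[(I)] $4 \le k \le 7$, and $U_\nu$ satisfies neither (a) nor~(b).
  \item[(II)] $k = 2$, and $A_\nu$ is a square in~$K$.
\end{itemize}
Write $A_\nu + u_{\nu i} = y_{\nu i}^2$ and
$t_{\nu i} = y_{\nu i}/\sqrt{A_\nu}$. Let $\xi_\nu$ be the $K$-rational point
of affine space with coordinates $(t_{\nu i}\,t_{\nu j})_{i,j}$ in case~(I)
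and $(t_{\nu i})_i$ in case~(II). The height of~$\xi_\nu$ tends to infinity,
so we can assume that these points are distinct.

Let $V$ be a minimal closed subset containing infinitely many~$\xi_\nu$, and
discard the points outside~$V$. Every proper closed subset of~$V$ now contains
only finitely many~$\xi_\nu$. So $V$ is irreducible of positive dimension, and it is
geometrically irreducible because its rational points are dense.
Put $F = K(V)$. In case~(I), the coordinate functions form a symmetric matrix
of rank one, so they can be written as $t_i t_j$ with $t_1, \dots, t_k$ in an
extension $F'/F$ of degree at most two. In case~(II), let $F' = F$ and let the
$t_i$ be the coordinate functions. The functions
\[ w_i = t_i^2 - 1 \in F \qquad\text{satisfy}\qquad
   w_i(\xi_\nu) = u_{\nu i}/A_\nu \,. \]
They are nonzero and distinct, and $F$ is algebraic over $K(w_1, \dots, w_k)$.

Choose a smooth projective model~$X$ of~$F$ on which all $w_i$ and $w_i/w_j$
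are morphisms to~$\BP^1$, and on which the zeros and poles of the nonzero
functions among the $w_i$ and $1 + w_i$ together form a simple normal crossings
divisor. After dropping finitely many terms we regard the~$\xi_\nu$ as points
of~$X$.

Fix an ample divisor~$H$ and put $H_\nu = h_H(\xi_\nu)$, so that
$H_\nu \to \infty$. Taking limits along a fixed non-principal ultrafilter, we
define for a divisor~$D$ and a function $f \in F$
\[ \delta(D) = \lim \frac{h_D(\xi_\nu)}{H_\nu} \,, \qquad
   \delta(f) = \lim \frac{h(f(\xi_\nu))}{H_\nu} \,. \]
The usual properties of heights give the following.
\begin{itemize}\addtolength{\itemsep}{1mm}
  \item[(H1)] $\delta(D)$ is additive in~$D$, depends only on the class of~$D$,
              and is nonnegative when $D$ is effective.
  \item[(H2)] If $f$ is a quotient of two sections of~$\CO(D)$, then
              $\delta(f) \le \delta(D)$. If $f$ is a nonconstant morphism
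              to~$\BP^1$ and $D$ is its divisor of zeros or of poles,
              then $\delta(f) = \delta(D)$.
  \item[(H3)] $F_0 = \{f \in F : \delta(f) = 0\}$ is a field containing~$K$.
              It is algebraically closed in~$F$, and $F_0 \neq F$.
\end{itemize}
For (H3), recall that the height of a root of a monic polynomial is bounded linearly
in terms of the heights of the coefficients, and note that $\delta(H) = 1$.
It follows that $\delta(w_i) > 0$ for at least one~$i$.

Let $D_0$ be the sum of the prime divisors along which some~$w_i$ vanishes or
two of the~$w_i$ have different orders. Let $P_i$ be the divisor of poles
of~$w_i$. Deleting from~$P_i$ the components that lie in~$D_0$ leaves an
effective divisor~$E$ that does not depend on~$i$. One should think of $E$ as the common
denominator~$A_\nu$ of the numbers~$w_i(\xi_\nu)$.

\begin{Lemma} \label{LemCount}
  We have $N^{(1)}(D_0, \xi_\nu) = o(H_\nu)$. Moreover, if $v \notin S$ and
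  $0 < v(1 + w_i(\xi_\nu)) < \infty$, then this valuation is even.
\end{Lemma}

\begin{proof}
  Each component of~$D_0$ lies in the divisor of zeros of one of the morphisms $w_i$
  or~$w_i/w_j$. We take $S'$ so large that these morphisms extend to the model.
  If $\xi_\nu$ reduces into~$D_0$ at~$v$, one of them has positive valuation
  at~$\xi_\nu$. As $v(A_\nu) \ge 0$, the $v(u_{\nu i})$ cannot all be zero,
  and \eqref{adm} gives $|v(w_i(\xi_\nu))| \ge \nu$ for some~$i$. Hence
  \[ N^{(1)}(D_0, \xi_\nu) \le \frac{2}{\nu} \sum_i h(w_i(\xi_\nu)) = o(H_\nu) \,. \]
  In the second assertion, $v(w_i(\xi_\nu)) = 0$. By~\eqref{adm} this forces
  $v(A_\nu) = v(u_{\nu i}) = 0$, and so
  $v(1 + w_i(\xi_\nu)) = 2\,v(y_{\nu i})$.
\end{proof}

Theorem~\ref{Vojta} applies, for each~$\varepsilon$, to all but finitely
many~$\xi_\nu$. The first assertion of the lemma therefore gives
\begin{equation} \label{KD}
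  \delta(\CK + D_0) \le 0 \,.
\end{equation}

\begin{Proposition} \label{PropDim}
  We have $\delta(w_i) \ge \delta(E) > 0$ for all~$i$, and $\dim X \le 2$.
  If $\dim X = 2$, then we are in case~{\rm(I)}, and $\delta(w_i) = \delta(E)$
  for all~$i$.
\end{Proposition}

\begin{proof}
  Let $(w_i)_{i \in I}$ be a transcendence basis of~$F/K$. Let $D$ be the
  reduced divisor made up of $D_0$ and the zeros of $1 + w_i$ for $i \in I$.
  Lemma~\ref{LemCount} and Theorem~\ref{Vojta} show that
  \[ \delta(\CK + D) \le \frac12 \sum_{i \in I} \delta(w_i) \,. \]
  For a lower bound we use the nonzero form of top degree
  \[ \omega = \bigwedge_{i \in I} \frac{dw_i}{w_i(1 + w_i)} \,. \]
  Let $\Gamma$ be a prime divisor. If $w_i$ has a pole along~$\Gamma$, write
  the $i$th factor as $(1 + w_i)^{-1}\,d\log w_i$. Otherwise write it as
  $d\log\bigl(w_i/(1 + w_i)\bigr)$. A wedge product of logarithmic
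  differentials has at most a simple pole along~$\Gamma$, so
  $\ord_\Gamma \omega \ge \sum_{i \in I} \ord_\Gamma P_i - 1$.
  If $\Gamma$ is a component of neither $D$ nor~$E$, then $w_i$ and $1 + w_i$ are
  units along~$\Gamma$ for $i \in I$, and $\omega$ is regular there. Thus
  \[ \operatorname{div} \omega + D \ge \sum_{i \in I} P_i - E_{\red} \,. \]
  Since $E_{\red} \le E \le P_j$, we obtain for every~$j$
  \begin{equation} \label{key}
    \frac12 \sum_{i \in I} \delta(w_i) \le \delta(E_{\red}) \le \delta(E)
       \le \delta(w_j) \,.
  \end{equation}
  Choosing $I$ to contain an index with $\delta(w_i) > 0$, we find
  $\delta(E) > 0$. Then \eqref{key} gives $\#I \le 2$. It also shows that each $w_i$ is
  nonconstant and so belongs to some transcendence basis. If $\#I = 2$, this forces
  $\delta(w_i) = \delta(E)$ for all~$i$. In case~(II), $1 + w_i$ is a square
  in~$F$, so $E \ge 2E_{\red}$, and \eqref{key} gives $\#I = 1$.
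\end{proof}

%==========================================================================

\section{Looking at surfaces and curves}

Two dimensions remain. In both we use the function
\[ \tau(\chi) = \chi + \chi^{-1} - 2 = (\chi - 1)^2/\chi \,, \]
which determines $\chi$ up to inversion and satisfies
\begin{equation} \label{tau}
  \tau(\chi\psi)\,\tau(\chi/\psi) = \bigl(\tau(\chi) - \tau(\psi)\bigr)^2 \,.
\end{equation}
We also use a fact from the geometry of numbers that goes back to Minkowski.

\begin{Lemma} \label{LemMin}
  Let $M$ be a free abelian group of rank at most two, with a norm such that
  $\|x\| \ge \mu > 0$ for all $x \neq 0$. There are at most four pairs~$\pm x$
  of norm~$\mu$. If there are four, they have the form
  $\pm x$, $\pm y$, $\pm(x+y)$, $\pm(x-y)$.
\end{Lemma}

\begin{proof}
  Vectors of norm~$\mu$ are nonzero and distinct modulo~$3M$, so there are
  at most eight. None lies in~$2M$. So if there are four pairs, we can find
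  $z \equiv z' \bmod 2M$ of norm~$\mu$ with $z' \neq \pm z$; these are linearly independent.
  Then $x = (z + z')/2$ and $y = (z - z')/2$ have norm~$\mu$ too, and
  $\pm x, \pm y, \pm z, \pm z'$ are four distinct pairs.
\end{proof}

In our applications $M$ is written multiplicatively, and each solution~$u_i$
gives an element $\lambda_i \in M$ such that $u_i\,\tau(\lambda_i)$ is nonzero and independent
of~$i$. If at least four solutions give elements of norm~$\mu$, then
exactly four do, and by~\eqref{tau} they can be numbered so that
\begin{equation} \label{rel}
  \frac{1}{u_3 u_4} = \Bigl(\frac{1}{u_1} - \frac{1}{u_2}\Bigr)^2 \,.
\end{equation}
This is the relation in~(a).

\subsection*{The case of a surface} \strut \\
Put
\[ \lambda_i = \frac{t_i + 1}{t_i - 1} \in F' \,, \qquad\text{so that}\qquad
   \lambda_i^{\pm1} = \frac{(t_i \pm 1)^2}{w_i} \,, \quad
   \tau(\lambda_i) = \frac{4}{w_i} \,. \]
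Let $M$ be the group generated by the~$\lambda_i$. Changing the signs of all
the~$t_i$ inverts all the~$\lambda_i$. So for $\chi = \prod \lambda_i^{e_i}$,
the element $\tau(\chi)$ is a polynomial in the $t_i t_j$ and the~$1/w_i$, and
lies in~$F$. Its value at~$\xi_\nu$ is $\tau(\chi_\nu)$, where $\chi_\nu$ is
the algebraic number formed in the same way from the~$t_{\nu i}$. Hence
\[ \|\chi\| := \delta(\tau(\chi)) = \lim \frac{2\,h(\chi_\nu)}{H_\nu} \]
satisfies $\|\chi\psi\| \le \|\chi\| + \|\psi\|$ and
$\|\chi^e\| = |e|\,\|\chi\|$.

\begin{Lemma} \label{LemGap}
  If $1 \neq \chi \in M$, then $\|\chi\| \ge \delta(E)$. In particular, $M$ is
  torsion free, and no element of~$M$ other than~$1$ is algebraic over~$F_0$.
\end{Lemma}

\begin{proof}
  Let $W \subset X$ be the open set on which no~$w_i$ vanishes. The $w_i$ are
  morphisms with poles along~$E$, so $W$ contains the whole support of~$E$.
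  The elements $\lambda_i^{\pm1}$ are the roots of $T^2 - (2 + 4/w_i)T + 1$.
  So $\tau(\chi)$ is integral over the local rings of~$W$ and therefore
  regular on~$W$.

  Consider a component of~$E$ of multiplicity~$e$, and extend its valuation
  to~$F'$. Each $\lambda_i - 1$ has valuation~$e/2$. Hence $\chi - 1$ has
  valuation at least~$e/2$, and $\tau(\chi)$ has valuation at least~$e$.
  Now blow up~$X$ outside~$W$ to make the nonzero function $\tau(\chi)$ a morphism.
  Its divisor of zeros is at least the pull-back of~$E$, so (H1) and~(H2) on the
  blow-up give $\delta(\tau(\chi)) \ge \delta(E)$. The rest follows from
  $\delta(E) > 0$ and~(H3).
\end{proof}

We recall a standard fact. Let $L/L_0$ be a finitely generated extension in
characteristic zero and $f_1, \dots, f_r \in L^\times$. If the $d\log f_i$
are linearly dependent over~$L_0$ in~$\Omega_{L/L_0}$, then
$\prod f_i^{e_i}$ is algebraic over~$L_0$ for some nonzero $(e_i) \in \Z^r$.
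Indeed, taking residues on a normal projective model shows that the divisors
of the~$f_i$ are linearly dependent over~$L_0$, hence over~$\Z$.

\begin{Lemma} \label{LemSurf}
  The variety $X$ is not a surface.
\end{Lemma}

\begin{proof}
  Suppose it is, and that $w_1, w_2$ are algebraically independent. Then so are
  $\lambda_1, \lambda_2$. We will show that $M$ has rank two. Put
  \[ \theta_i = d\log \lambda_i = -\frac{dw_i}{t_i\,w_i} \,. \]
  Since $t_i t_j \in F$, each $\theta_i \wedge \theta_j$ is a rational
  $2$-form on~$X$. We claim that it is a section of $\CO(\CK + D_0)$.
  Let $m$ be its order along a prime divisor~$\Gamma$. Along a prime
  divisor of~$F'$ above~$\Gamma$ with ramification index~$e$, its order is
  $em + e - 1$. This is at least~$-1$, so $m \ge -1$. If $\Gamma$ is not
  in~$D_0$, then $\lambda_i$ and $\lambda_j$ are units there, so
  $em + e - 1 \ge 0$ and $m \ge 0$. This proves the claim.

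  Fix $i \ge 3$ and write $\theta_i = f\theta_1 + g\theta_2$. The coefficients
  are quotients of the $2$-forms just considered. By \eqref{KD} and~(H2) they
  lie in~$F_0$.

  Suppose that one of $f, g$ is nonconstant, and call it~$z$. By~(H3), $F_0$ is
  algebraic over~$K(z)$. So $df = f'\,dz$ and $dg = g'\,dz$ with
  $f', g' \in F_0$ not both zero, and
  \[ 0 = d\theta_i = dz \wedge (f'\theta_1 + g'\theta_2) \,. \]
  Thus $f'\theta_1 + g'\theta_2$ vanishes in~$\Omega_{F'/F_0}$, and some
  $\lambda_1^{e_1}\lambda_2^{e_2} \neq 1$ is algebraic over~$F_0$.
  This contradicts Lemma~\ref{LemGap}.

  Hence $f, g \in K$. Then some
  $\lambda_i^{e}\lambda_1^{e_1}\lambda_2^{e_2}$, with exponents not all zero, is
  algebraic over~$K$. It equals~$1$ by Lemma~\ref{LemGap}, and $e \neq 0$ since
  $\lambda_1$ and $\lambda_2$ are independent. So $M$ has rank two.

  By Proposition~\ref{PropDim}, we are in case~(I) and
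  $\|\lambda_i\| = \delta(E)$ for all~$i$. Lemmas \ref{LemMin} and~\ref{LemGap}
  show that $k = 4$ and that the~$w_i$ satisfy~\eqref{rel} in some order.
  Evaluating at~$\xi_\nu$, we see that $U_\nu$ satisfies~(a), contrary to~(I).
\end{proof}

\subsection*{Laurent polynomials} \strut \\
To treat curves we need the analogue of Theorem~\ref{Thm3} for the ring
$R = \bar{K}[s, s^{-1}]$. Its units are the monomials $c\,s^j$ with $c \neq 0$.
The next statement does not depend on Theorem~\ref{Vojta}.

\begin{Proposition} \label{PropL}
  Let $f \in R$ have at least two terms, and let $U$ be the set of monomials~$u$
  such that $f + u$ is a square in~$R$.
  \begin{itemize}\addtolength{\itemsep}{1mm}
    \item[(1)] If $f$ is a square, then $\#U \le 1$.
    \item[(2)] If $f$ has exactly two terms, write $f = a^2 + b^2$ with
               monomials $a, b$ in~$s^{1/2}$. Then $U \subset \Sigma(a,b)$.
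    \item[(3)] If $f$ has more than two terms and $\#U \ge 4$, then $\#U = 4$,
               and the elements of~$U$ satisfy~\eqref{rel} in some order.
  \end{itemize}
\end{Proposition}

\begin{proof}
  We replace $s$ by~$s^2$, which can only enlarge~$U$, and multiply $f$ and~$U$ by
  an even power of~$s$. Then $f$ is a polynomial of even degree $d > 0$ with
  $f(0) \neq 0$. The substitution $f \mapsto s^d f(1/s)$,
  $u \mapsto s^d u(1/s)$ preserves this situation and interchanges $0$
  and~$\infty$.

  For $u \in U$ write $f + u = y^2$ and put
  $\lambda_u = (y + \sqrt{f})/(y - \sqrt{f})$. Then
  \[ \lambda_u^{\pm1} = 1 + \frac{2f}{u} \pm \frac{2y}{u}\sqrt{f} \,, \qquad
     \tau(\lambda_u) = \frac{4f}{u} \,. \]
  Let $\chi$ be in the group generated by the~$\lambda_u$. Multiplying out gives
  $\chi^{\pm1} = 1 + r_1 f \pm r_2\sqrt{f}$ with $r_1, r_2 \in R$, and so
  $\tau(\chi) \in fR$.

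  Extend the valuations $v_0$ and $v_\infty$ of $\bar{K}(s)$ to
  $\bar{K}(s, \sqrt{f})$, and let $\ell(\chi) = (v_0(\chi), v_\infty(\chi))$.
  For either valuation, $v(\tau(\chi)) \ge -|v(\chi)|$, with equality if
  $v(\chi) \neq 0$. The highest and lowest exponents in a nonzero multiple
  of~$f$ differ by at least~$d$. Therefore
  \begin{equation} \label{min}
    |v_0(\chi)| + |v_\infty(\chi)| \ge d \qquad\text{for $\chi \neq 1$.}
  \end{equation}
  So $\ell$ identifies our group with a discrete subgroup~$\Lambda$ of the
  plane, on which we use the norm $|x_1| + |x_2|$. Distinct $u$ give distinct
  pairs~$\pm\ell(\lambda_u)$. If $u = c\,s^j$, then
  \[ |v_0(\lambda_u)| = \max\{j, 0\} \,, \qquad
     |v_\infty(\lambda_u)| = \max\{d - j, 0\} \,. \]
  Call $u$ \emph{inner} if $0 \le j \le d$ and \emph{outer} otherwise. The
  vector of an inner element has norm~$d$, so there are at most four inner
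  elements by Lemma~\ref{LemMin}. The vector of an outer element lies on a
  coordinate axis.

  Suppose that $j > d$. Then $y$ is a polynomial of degree~$j/2$, whose
  leading term~$z$ satisfies $z^2 = u$. With $g = y - z$ we get
  \begin{equation} \label{outer}
    f = g^2 + 2zg \,, \qquad d = \deg g + j/2 \,.
  \end{equation}
  So $j \le 2d$, with equality only if $f$ has two terms. By symmetry, all outer
  elements have norm in $(d, 2d]$. In view of~\eqref{min}, each axis carries at
  most one of them. Hence $\#U \le 6$. If $f$ has two terms, $U$ contains
  the six distinct elements of $\Sigma(a,b)$, which proves~(2).

  If $f$ is a square, then $\lambda_u$ is a unit of~$R$, so
  $\ell(\lambda_u) = \pm(d/2, -d/2)$. This proves~(1).

  Now let $f$ have more than two terms, and let $\#U \ge 4$. By
  Lemma~\ref{LemMin}, it suffices to show that all elements are inner. Suppose
  not. We rescale the plane by~$1/d$. Elements of~$U$ on an axis now have norm
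  in $[1, 2)$, so each axis carries at most one element of~$U$. By symmetry we may
  assume that some outer element has vector $(J, 0)$ with $1 < J < 2$.

  At least two elements of~$U$ lie off the axes. Take any two, with vectors
  \[ \mathbf{v} = (r, \pm(1 - r)) \,, \qquad \mathbf{v}' = (r', \pm(1 - r')) \,,
     \qquad 0 < r, r' < 1 \,. \]
  Their determinant has absolute value $|r - r'|$ if the signs agree and
  $r(1-r') + r'(1-r)$ if they differ. In both cases it is nonzero and less
  than~$1$. By~\eqref{min} and Minkowski's convex body theorem, $\Lambda$ has covolume
  at least~$1/2$. So $\mathbf{v}, \mathbf{v}'$ is a basis of~$\Lambda$.

  If the signs agree, one of the forms $x_1 \pm x_2$ takes the value~$1$ on both
  basis vectors, which makes $J$ an integer. So the signs differ. It follows that
  exactly two elements lie off the axes, and there must be a fourth element, with vector
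  $(0, J')$ and $1 \le J' < 2$. The covolume is
  $\frac12 - 2(r - \frac12)(r' - \frac12) \ge \frac12$. After renaming and
  reflecting in the first axis, we can therefore assume
  \[ \mathbf{v} = (r, 1 - r) \,, \qquad \mathbf{v}' = (r', r' - 1) \,, \qquad
     r \le \tfrac12 \le r' \,. \]
  Write $(J, 0) = p\mathbf{v} + q\mathbf{v}'$ and
  $(0, J') = p'\mathbf{v} - q'\mathbf{v}'$. Then $p(1 - r) = q(1 - r')$ and
  $p'r = q'r'$, and $p, q, p', q'$ are positive integers. Applying
  $x_1 \pm x_2$ gives
  \begin{align*}
    J  &= p + q(2r' - 1) = q - p(1 - 2r) \,, \\
    J' &= q' + p'(1 - 2r) = p' - q'(2r' - 1) \,.
  \end{align*}
  The first line forces $p = 1$ and then $q = 2$. So $1 - r = 2(1 - r')$, and
  $r < r'$. The second line forces $q' = 1$ and $p' < 3$, whence
  $p' = r'/r = 2$. The only solution is $r = 1/3$, $r' = 2/3$, $J = J' = 5/3$.

  Now \eqref{outer} holds with $\deg z = 5d/6$ and $\deg g = d/6$. So $f$ has
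  a term of degree~$d/3$ and no term of degree strictly between $d/3$
  and~$5d/6$. The same argument for the outer element on the second axis shows that $f$ has a term of
  degree~$2d/3$. This contradiction proves~(3).
\end{proof}

\subsection*{The case of a curve} \strut \\
We show that this case reduces to Proposition~\ref{PropL}.

\begin{Lemma} \label{LemCurve}
  The variety $X$ is not a curve.
\end{Lemma}

\begin{proof}
  On a curve, $\delta(D) = \deg D/\deg H$. The divisor $D_0$ is nonzero, since it
  contains the zeros of~$w_1$. By~\eqref{KD}, $X$ has genus zero and
  $\deg D_0 \le 2$.

  As $(1 + w_i)(1 + w_j) = (t_i t_j)^2$, the orders of the functions $1 + w_i$ at a given point
  all have the same parity. Let $G$ be the reduced divisor of points outside
  $D_0$ and~$E$ at which they are odd. We claim that $G = 0$.

  At a point of~$G$ no $w_i$ has a pole, so all $w_i$ take the value~$-1$.
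  Take $S'$ large, and suppose that $\xi_\nu$ meets~$G$ at $v \notin S'$ with
  intersection multiplicity~$m$. Then $v(1 + w_1(\xi_\nu))$ is an odd multiple
  of~$m$, so $m$ is even by Lemma~\ref{LemCount}. Thus
  $N^{(1)}(G, \xi_\nu) \le \frac12 h_G(\xi_\nu) + O(1)$, and
  Theorem~\ref{Vojta} for $D_0 + G$ yields
  \[ -2 + \deg D_0 + \tfrac12 \deg G \le 0 \,. \]
  If $G \neq 0$, then $\deg D_0 = 1$. The divisor of $w_1/w_2$ is supported
  on~$D_0$, so $w_1/w_2$ is constant. Evaluating on~$G$ gives $w_1 = w_2$, which
  is false. This proves the claim.

  Over~$\bar{K}$, choose a coordinate~$s$ on~$X$ such that
  $\{0, \infty\}$ contains~$D_0$ and is disjoint from~$E$. Then $f = 1/w_1$ lies
  in~$R$, and it has at least two terms because it vanishes on $E \neq 0$.
  The quotients $m_i = w_i/w_1$ are distinct monomials. Since $G = 0$, all zeros of
  $f + m_i = (1 + w_i)/w_1$ outside $\{0, \infty\}$ have even order. After
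  replacing $s$ by~$s^2$, each $f + m_i$ is therefore a square in~$R$.

  In case~(II), $f = (f + m_1)/t_1^2$ is a square too, and $k = 2$ contradicts
  Proposition~\ref{PropL}\,(1). In case~(I), part (2) or~(3) of that proposition applies.
  At a point above~$\xi_\nu$, the functions $f$ and $m_i$ take the values $A_\nu/u_{\nu 1}$ and
  $u_{\nu i}/u_{\nu 1}$. The relation~\eqref{rel} is homogeneous, and
  $c^2\,\Sigma(a,b) = \Sigma(ca, cb)$. So $U_\nu$ satisfies (a) or~(b) for all
  large~$\nu$, contrary to~(I).
\end{proof}

\subsection*{Proofs of the theorems} \strut \\
Proposition~\ref{PropDim} and Lemmas \ref{LemSurf} and~\ref{LemCurve} leave no
possibility for~$X$. This proves Theorem~\ref{Thm3}.

Now take $K = \Q$ and $S = \{\infty\}$. Increase $N$ until it exceeds
$|v_p(e)|$ for all $e \in \CE$ and all~$p$. By~\eqref{adm}, an $N$-solution in~$A\CE$ is then
equal to~$\pm1$. The integers $A + 1$ and $A - 1$ cannot both be squares.
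So the conclusions of Theorem~\ref{Thm3} hold for every set of $N$-solutions.

Put $n_0 = 2N + 18$. If $n \ge n_0$ and $v_p(A) \le n/2$ for all~$p$, then
every $x^n \neq 0$ for which $x^n + A$ is a square is an $N$-solution.
A tenth power free~$A$ meets this condition for all $n \ge n_0$ at once.
This gives the upper bound in Theorem~\ref{Thm2}.

For Theorem~\ref{Thm1}, fix~$n$, and let $U$ be the set of nonzero values
of~$x^n$ at affine rational points of~$C_{n,A}$. Suppose that $\#U \ge 4$.

In case~(a), write $u_i = x_i^n$. Then $(x_1^n - x_2^n)^2 = z^n$ with
$z = x_1^2 x_2^2/(x_3 x_4) \neq 0$. If $n$ is odd, then $z$ is a square, and
$x_1^n - x_2^n$ is an $n$th power. If $n$ is even, then
$x_1^n - x_2^n = \pm z^{n/2}$. Both contradict Fermat's Last
Theorem~\cite{Wiles}.

So we are in case~(b). The elements of $\Sigma(a,b)$ have the form
$\pm 2^c a^i b^{2-i}$, where $(i,c)$ is one of
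\[ (2, 0)\,, \quad (0, 0)\,, \quad (1, 1)\,, \quad (4, -2)\,, \quad (-2, -2) \,, \]
and only $(1,1)$ is used twice. Take three elements of~$U$, with first coordinates
$i_1, i_2, i_3$. Their product with exponents $i_2 - i_3$, $i_3 - i_1$,
$i_1 - i_2$ is $\pm 2^{\Delta}$, where $|\Delta| \le 18$ is twice the area of the
triangle spanned by the three points. This product is an $n$th power and $n > 18$, so $\Delta = 0$.
The points belonging to~$U$ are therefore collinear, and there are at least three
of them. The only lines through three of the five points are $c = 2 - i$ and
$c = i$. After interchanging $a$ and~$b$ if necessary,
\[ U = \Bigl\{-a^2,\; 2ab,\; -2ab,\; \frac{a^4}{4b^2}\Bigr\} \,. \]
Then $-1$ is an $n$th power, so $n$ is odd. Also $b^2 = A + (-a^2)$ is a rational
square, so $b$ and hence $a$ are rational. As $a^2$ and $2ab$ are $n$th
powers, we get $a = \alpha^n$ and $2b = \beta^n$, that is,
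$A = \alpha^{2n} + \beta^{2n}/4$.

Conversely, let $n$ be odd and let $A$ have this form. If $\alpha = \pm\beta$, then
$v_2(A) \equiv -2 \bmod 2n$, which is excluded. So the four
$x$-coordinates listed after Theorem~\ref{Thm1} are distinct. The corresponding
$y$-coordinates are, up to sign, $b$, $a \pm b$ and $b + a^2/(2b)$. They are nonzero,
because $2$ is not an $n$th power. Hence $\#U = 4$, and $U$ accounts for eight points.

We can now count. If $A$ is a square, then $\#U \le 1$, and there are at most
$5$ rational points for odd~$n$ and at most $8$ for even~$n$. If $A$ is not a square,
there is no rational point with $x = 0$. For odd~$n$ we then have $9$ points when
$A = \alpha^{2n} + \beta^{2n}/4$ and at most $1 + 2 \cdot 3 = 7$ otherwise. For
even~$n$ we have at most $2 + 4 \cdot 3 = 14$.

It remains to see that the bounds are attained infinitely often.
Theorem~\ref{Vojta} for $\BP^1$ and three points is the $abc$ inequality. So we can use
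the following consequence of~\cite[Theorem~1]{Gr}: if $g \in \Z[t]$ is nonconstant with no
repeated root and $B$ is the greatest common divisor of its values, then there
are infinitely many $t > 0$ with $v_p(g(t)) \le \max\{1, v_p(B)\}$ for all~$p$.

For odd~$n$, the polynomial $1 + (2t)^{2n}/4$ has $B = 1$. It therefore takes
infinitely many squarefree values~$A$, each of which gives nine points.

For even~$n$, let $t$ be odd and put $A = \frac14 (t^n - 2^n - 1)^2 - 2^n$.
For $t \ge 3$, the points with $x = \pm 2, \pm t, \pm 2t$ and the two points at
infinity are $14$ distinct rational points. As a function of $(t-1)/2$, the number $A$ is an integer
polynomial. It has no repeated root, since
\[ 4A = \bigl(t^n - (2^{n/2} + 1)^2\bigr)\bigl(t^n - (2^{n/2} - 1)^2\bigr) \,. \]
At $t = 3$ we have $v_2(A) = 2v_2(n) + 2 \le n/2$. At $t = 1$ we have
$A = 2^n(2^{n-2} - 1)$. Here $v_3(A) = 1 + v_3(n-2) \le n/2$, and
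$v_p(A) \le n/2$ for $p \ge 5$ by size. So $v_p(B) \le n/2$ for all~$p$, and
infinitely many of these~$A$ satisfy the hypothesis of Theorem~\ref{Thm1}.

For Theorem~\ref{Thm2}, take distinct primes $l_1, l_2, l_3 \ge n_0$ with
product~$L$, and choose $j > 0$ with $l_1 \mid j$, $l_2 \mid j + 1$ and
$l_3 \mid 2j - 1$. Put $b = 2^j t^L$ with $t \ge 1$. Then $-1$ and $-b^2$ are $l_1$th powers,
$\pm 2b$ and $1/(4b^2)$ are $l_2$th powers, and $b^4/4$ is an $l_3$th power. These
are the six distinct elements of $\Sigma(1,b)$, and $A = 1 + b^2$ is squarefree
for infinitely many~$t$. This completes the proofs of Theorems \ref{Thm1}
and~\ref{Thm2}.

\medskip

Finally, we explain why $A$ has to be restricted. Let $n$ be odd, let
$z_1, \dots, z_4$ be sufficiently general rational numbers, and let $e_1, \dots, e_4$ be the
elementary symmetric functions of the $r_i = z_i^n$. Then
\[ \Bigl(r^2 - \frac{e_1}{2}\,r + \frac{e_3}{e_1}\Bigr)^2 - \prod_{i=1}^4 (r - r_i)
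     = c_2 r^2 + c_0 \]
with $c_0 c_2 \neq 0$. For $A = c_0 c_2^{n-1}$, which we can scale by a $2n$th
power to make it an integer, the curve has four pairs of points with
$x = c_2 z_i^2$. These $x$-coordinates all have the same sign. So either $A$ is not of
the form $\alpha^{2n} + \beta^{2n}/4$, or there are more than nine points.
In both cases the conclusion of Theorem~\ref{Thm1}\,(1) fails.

The exponent $n - 1$ also appears in every record value of positive rank
in the table of~\cite{Stoll5}. For such~$A$, the numbers $x^n/A$ can have a large common numerator as
well as a common denominator. The analogue of Proposition~\ref{PropL} then
concerns squares of the form $f + gu$ with two fixed Laurent polynomials $f$ and~$g$, and our
lattice need no longer have rank at most two. We do not know the sharp bound in that case.

%==========================================================================

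\begin{thebibliography}{99}

\bibitem{Alp}
  L.~Alp\"oge, announcement of 7 December 2026, as reported in
  \emph{On Serre's uniformity question and the Bombieri-Lang conjecture},
  arXiv:2612.13015.

\bibitem{GVF}
  I.~Ben Yaacov, P.~Destic, E.~Hrushovski and M.~Szachniewicz,
  \emph{Globally valued fields: foundations}, preprint (2024).

\bibitem{Beu}
  F.~Beukers, \emph{On the generalized Ramanujan-Nagell equation~I},
  Acta Arith. \textbf{38} (1981), 389--410.

\bibitem{BG}
  E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
  Cambridge University Press, 2006.

\bibitem{BM}
  E.~Bombieri and J.~Mueller, \emph{The generalized Fermat equation in function
  fields}, J. Number Theory \textbf{39} (1991), 339--350.

\bibitem{CHM}
  L.~Caporaso, J.~Harris and B.~Mazur, \emph{Uniformity of rational points},
  J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem{DGH}
  V.~Dimitrov, Z.~Gao and P.~Habegger, \emph{Uniformity in Mordell-Lang for
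  curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem{Ev}
  J.-H.~Evertse, \emph{On equations in $S$-units and the Thue-Mahler equation},
  Invent. Math. \textbf{75} (1984), 561--584.

\bibitem{EGST}
  J.-H.~Evertse, K.~Gy\H{o}ry, C.~L.~Stewart and R.~Tijdeman,
  \emph{On $S$-unit equations in two unknowns},
  Invent. Math. \textbf{92} (1988), 461--477.

\bibitem{Gr}
  A.~Granville, \emph{$ABC$ allows us to count squarefrees},
  Internat. Math. Res. Notices (1998), no.~19, 991--1009.

\bibitem{OAI}
  OpenAI, \emph{Vojta's conjecture and strong Bombieri-Lang},
  OpenAI Math Release preprint, 11 December 2026.

\bibitem{Sil}
  J.~H.~Silverman, \emph{Generalized greatest common divisors, divisibility
  sequences, and Vojta's conjecture for blowups},
  Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{StollTw}
  M.~Stoll, \emph{Independence of rational points on twists of a given curve},
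  Compositio Math. \textbf{142} (2006), 1201--1214.

\bibitem{Stoll5}
  M.~Stoll, \emph{On the number of rational squares at fixed distance from a
  fifth power}, Acta Arith. \textbf{125} (2006), 79--88.

\bibitem{Voj}
  P.~Vojta, \emph{A more general $abc$ conjecture},
  Internat. Math. Res. Notices (1998), no.~21, 1103--1116.

\bibitem{Wiles}
  A.~Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem},
  Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
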